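\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{terminology}[theorem]{Terminology}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
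\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\disc}{disc}

\title{The motivic Noether problem for alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $n$, the classifying stack of the alternating group $A_n$ has class $1$ in the Grothendieck ring of complex algebraic stacks, up to torsion. In particular, all the higher Ekedahl invariants of $A_n$ vanish. The same holds for every finite group with abelian Sylow subgroups, and for $A_6$ and $A_7$ the equality is exact. We show that the class of a finite $G$-set depends only on its integral permutation representation, and we apply this to the Euler characteristic of the partition lattice, valued in the Burnside ring.
\end{abstract}

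\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Noether's problem asks whether the quotient of a faithful complex representation by a finite group $G$ is stably rational. For the symmetric groups, the elementary symmetric functions give a positive answer. Saltman found $p$-groups for which the answer is negative \cite{Saltman}. The alternating groups are the classical undecided case: Maeda settled $A_5$ \cite{Maeda}, and to our knowledge every $n\ge 6$ remains open.

Ekedahl introduced a cut-and-paste version of the problem \cite{Ek1,Ek2}. Let $R$ be the Grothendieck ring of complex algebraic stacks, and let $\LL$ be the class of the affine line. The \textit{motivic Noether problem} asks whether the class $\{BG\}\in R$ equals $1$. To obstruct this, Ekedahl constructed additive maps $\mathcal{H}^k$ from $R$ to the Grothendieck group of finitely generated abelian groups under direct sum. They send $\{X\}/\LL^m$ to $H^{k+2m}(X,\Z)$ when $X$ is smooth and proper. The \textit{Ekedahl invariants} of $G$ are $e_i(G)=\mathcal{H}^{-i}(\{BG\})$. The invariant $e_2(G)$ records the Bogomolov multiplier, so Saltman's groups are counterexamples to the motivic problem as well.

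On the positive side, Ekedahl proved that $\{BS_n\}=1$. Martino showed that the higher invariants vanish for finite subgroups of $\mathrm{GL}_3(\C)$ \cite{Martino}, and Martino and Scavia proved $\{BG\}=1$ for many reflection groups \cite{MS}. For $A_n$, the vanishing of $e_2$ follows from the triviality of unramified cohomology \cite{BP}. We know of no earlier computation of its remaining invariants for general $n$. In this work we determine all of them.

\begin{theorem}\label{thm:intro-An}
For every $n$ we have $\{BA_n\}=1$ in $R\otimes\Q$. Consequently $e_i(A_n)=0$ for all $i\neq0$. For $n\le 7$, the equality $\{BA_n\}=1$ holds in $R$.
\end{theorem}

We do not know whether the torsion element $\{BA_n\}-1$ is zero for $n\ge8$, and we make no claim about stable rationality.

There is also a concrete consequence. The quotient $\A^n/A_n$ is the hypersurface $y^2=\disc(f)$, where $f$ runs over the monic polynomials of degree $n\ge2$. By Pellet's formula, this hypersurface has $q^n$ points over a finite field of odd order $q$. We show that its class in $R\otimes\Q$ is $\LL^n$ (Corollary~\ref{cor:disc}).

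Along the way we treat a second family of groups.

\begin{theorem}\label{thm:intro-Sylow}
If all Sylow subgroups of $G$ are abelian, then $\{BG\}=1$ in $R\otimes\Q$.
\end{theorem}

Both results rest on the following principle, which relates the classifying stacks of the different subgroups of $G$.

\begin{theorem}\label{thm:intro-invariance} \textit{(Integral invariance)}
Let $X$ and $X'$ be finite $G$-sets with $\Z[X]\cong\Z[X']$ as $G$-modules. Then $[X/G]$ and $[X'/G]$ have the same class in the Grothendieck ring of stacks over $BG$.
\end{theorem}

It follows that an Euler characteristic valued in the Burnside ring can be evaluated in $R\otimes\Q$ from the fixed points of a small class of subgroups. For the partition lattice, only abelian-by-cyclic subgroups of $S_n$ contribute. This gives a recursion for $\{BA_n\}$.

\subsection{Outline}
In Section~\ref{sec:stacks} we set up Grothendieck rings over $BG$, together with symmetric powers and classes of tori. In Section~\ref{sec:invariance} we prove integral invariance (Theorem~\ref{thm:intro-invariance}, as Theorem~\ref{thm:invariance}). In Section~\ref{sec:abelian} we treat abelian-by-cyclic groups and deduce Theorem~\ref{thm:intro-Sylow} (as Theorem~\ref{thm:Sylow}). In Section~\ref{sec:An} we study the partition lattice and prove Theorem~\ref{thm:intro-An} (as Theorems~\ref{thm:An} and~\ref{thm:small}).

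\section{Stacks over a classifying stack}\label{sec:stacks}

Our induction will keep track of the map $BS_n\to B\{\pm1\}$, and not only of its fiber $BA_n$. In this section we therefore work over a base stack, and collect the computations we will need.

\begin{assumption}
All stacks are algebraic, of finite type over $\C$, and have affine stabilizers. All groups other than tori are finite. A subscript $\Q$ denotes tensoring with $\Q$.
\end{assumption}

\subsection{Basic definitions}

\begin{definition} \cite{Ek1,Bergh}
For a stack $B$, let $R(B)$ be the abelian group generated by the isomorphism classes $\{\cX\}$ of stacks over $B$, subject to two relations:
\begin{enumerate}
\item $\{\cX\}=\{\cZ\}+\{\cX\setminus\cZ\}$ for a closed substack $\cZ\subseteq\cX$;
\item $\{E\}=\{\A^r\times\cX\}$ for a vector bundle $E\to\cX$ of rank $r$.
\end{enumerate}
It is a ring under fiber product over $B$. We write $R=R(\operatorname{Spec}\C)$ and $R(G)=R(BG)$.
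\end{definition}

A morphism $f$ of base stacks induces a ring map $f^*$ by pullback and an additive map $f_!$ by composition. They satisfy the projection formula $f_!(x\cdot f^*y)=f_!(x)\cdot y$.

\begin{theorem}\label{thm:ekedahl} \cite{Ek1,Ek2}
The elements $\LL$ and $\LL^b-1$, for $b\ge1$, are units in $R$. Moreover $\{BS_n\}=1$ for all $n$.
\end{theorem}

\begin{notation}\label{nota:bracket}
For a homomorphism $\chi\colon G\to Q$, let $\langle\chi\rangle\in R(Q)$ be the class of $BG\to BQ$. Suppose that $\chi$ is surjective and $\langle\chi\rangle=1$. Then every base change $G\times_QQ'\to Q'$ has class $1$ as well, and $\langle\psi\circ\chi\rangle=\langle\psi\rangle$ for every homomorphism $\psi$ defined on $Q$.
\end{notation}

\begin{example}\label{ex:cyclic}
A surjection $\chi$ of cyclic groups has $\langle\chi\rangle=1$. Indeed, write it as the $a$th power map $\mu_{ab}\to\mu_b$. The $a$th power map on $\Gm$ gives an isomorphism $[\Gm/\mu_{ab}]\cong[\Gm/\mu_b]$ over $B\mu_b$. Each side is a line bundle minus its zero section, so $(\LL-1)\langle\chi\rangle=\LL-1$. In particular $\{BV\}=1$ for every abelian group $V$.
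\end{example}

\subsection{The Burnside ring}

Let $\Omega(G)$ be the Burnside ring of finite $G$-sets. Sending $X$ to $[X/G]\to BG$ defines a ring map $\Omega(G)\to R(G)$, which we omit from the notation. It takes restriction and inflation to pullback, and it takes induction to pushforward.

The \textit{mark} of $X$ at a subgroup $H$ is $\varphi_H(X)=|X^H|$. The marks identify $\Omega(G)_\Q$ with a product of copies of $\Q$, one for each conjugacy class of subgroups \cite[\S80]{CR}. Let $\eps_H=\eps_H^G$ be the corresponding idempotents, so that
\[
x=\sum_{(H)}\varphi_H(x)\,\eps_H .
\]
Comparing marks shows that $\eps_H^G$ is a rational multiple of $\Ind_H^G\eps_H^H$. Hence it is a rational combination of orbits $[G/K]$ with $K\le H$. If $H$ is not cyclic, then the virtual permutation character of $\eps_H$ is zero.

\subsection{Symmetric powers}

The next statement is a relative form of the symmetric power operations of \cite{Ek1}.

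\begin{proposition}\label{prop:powers}
If $\cX$ and $\cY$ have the same class in $R(Q)$, then $[\cX^m/S_m]$ and $[\cY^m/S_m]$ have the same class in $R(Q\wr S_m)$. The same is true with rational coefficients.
\end{proposition}
\begin{proof}
External product followed by induction makes $\bigoplus_mR(Q\wr S_m)$ a commutative graded ring. Put $P(\cX)=\sum_m\{[\cX^m/S_m]\}t^m$. Stratifying $\cX^m$ by the number of coordinates lying in a closed substack $\cZ$ gives $P(\cX)=P(\cZ)P(\cX\setminus\cZ)$. If $E\to\cX$ is a vector bundle of rank $r$, then $[E^m/S_m]$ is a vector bundle of rank $mr$ on $[\cX^m/S_m]$. Hence $P(E)=P(\A^r\times\cX)$.

Thus $P$ is a homomorphism from $R(Q)$ to the multiplicative group of series with constant term $1$. With rational coefficients this group is torsion-free, which gives the second assertion.
\end{proof}

\begin{notation}
Let $\Gamma=\{\pm1\}$. For $s\in\Z/2$, define $\chi_s\colon\Gamma\wr S_m\to\Gamma$ by
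\[
\chi_s(\gamma_1,\dots,\gamma_m;\sigma)=\gamma_1\cdots\gamma_m\,\sgn(\sigma)^s.
\]
\end{notation}

\begin{proposition}\label{prop:chi0}
For every $m\ge1$, the character $\chi_0\colon\Gamma\wr S_m\to\Gamma$ has $\langle\chi_0\rangle=1$.
\end{proposition}
\begin{proof}
We adapt Ekedahl's argument for $S_m$. For $r\ge1$, regard $\cY_r=[\Gm^r/\Gamma\wr S_r]$ as a stack over $B\Gamma$ through $\chi_0$. Squaring the coordinates identifies it with $[\Gm^r/S_r]$, and the $\Gamma$-torsor becomes that of square roots of $y_1\cdots y_r$. This torsor is pulled back from the last factor of the coarse space $U=\Gm^r/S_r\cong\A^{r-1}\times\Gm$.

Consider the stratum of $U$ consisting of divisors with exactly $a_k$ points of multiplicity $k$, for each $k$. Its reduced preimage in $\cY_r$ is a base change of
\[
\prod_kB(S_k\wr S_{a_k})\longrightarrow\prod_kBS_{a_k}.
\]
This morphism has class $1$, by Proposition~\ref{prop:powers} applied to $\{BS_k\}=1$. So $\cY_r$ has class $1$ in $R(U)$. Its class in $R(\Gamma)$ is therefore
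\[
\LL^{r-1}\{[\Gm/\Gamma]\}=\LL^{r-1}(\LL-1),
\]
and its class in $R$ is given by the same polynomial.

Write $z_m$ for the class we want, and assume that $z_j=1$ for $0<j<m$. The stack $[\A^m/\Gamma\wr S_m]$ has class $\LL^mz_m$ in $R(\Gamma)$. Its stratum with exactly $j$ zero coordinates is $B(\Gamma\wr S_j)\times\cY_{m-j}$, mapping to $B\Gamma$ by the product of the two torsors. For $0<j<m$ we may replace the first factor by $B\Gamma$. After an automorphism of $B\Gamma\times\cY_{m-j}$, the structure map then becomes the first projection. Summing over the strata,
\[
\LL^mz_m=z_m+\sum_{r=1}^m\LL^{r-1}(\LL-1)=z_m+\LL^m-1.
\]
Since $\LL^m-1$ is a unit, $z_m=1$.
\end{proof}

\subsection{Tori}

For a $G$-lattice $M$, let $T_M$ be the torus with character lattice $M$. The quotient $[T_M/G]$ is a group scheme over $BG$, and we denote its class by $t(M)\in R(G)$. Clearly $t(M\oplus N)=t(M)t(N)$. The following formula is essentially due to R\"okaeus \cite{Rokaeus} and Bergh \cite{Bergh}.

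\begin{proposition}\label{prop:tori}
For each finite $G$-set $X$ there is a polynomial $\tau_X\in\Omega(G)[z]$ with marks
\begin{equation}\label{eqn:marks}
\varphi_H(\tau_X)=\prod_{O\in X/H}\bigl(z^{|O|}-1\bigr).
\end{equation}
If $\cX$ is a stack over $BG$ and $E\to\cX$ is a torsor under $[T_{\Z[X]}/G]$, then $\{E\}=\tau_X(\LL)\{\cX\}$ in $R(G)$. In particular $t(\Z[X])=\tau_X(\LL)$. This element is a unit.
\end{proposition}
\begin{proof}
Define $\tau_X$ by induction on $|X|$, for all groups at once, through the identity
\[
z^{|X|}=\sum_Y\Ind_{G_Y}^G\tau_Y .
\]
Here $Y$ runs over representatives for the $G$-orbits of subsets of $X$, and $G_Y$ is the stabilizer of $Y$. On marks, this says that $z^{|X|}$ is the sum of $\varphi_H(\tau_Y)$ over all $H$-stable subsets $Y$. The products in \eqref{eqn:marks} satisfy the same recursion.

The action of the torus on $\A^X$ associates to $E$ a vector bundle of rank $|X|$ on $\cX$. Stratify this bundle by the set $Y$ of nonzero coordinates. The stratum for the orbit of $Y$ is a torsor under $[T_{\Z[Y]}/G_Y]$ over $\cX\times_{BG}BG_Y$, and the stratum for $Y=X$ is $E$. The formula for $\{E\}$ follows by induction and the projection formula.

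Finally, invert $z$ and all $z^b-1$. The marks of $\tau_X$ become units, and the mark homomorphism is an integral extension of rings. Hence $\tau_X$ becomes a unit.
\end{proof}

\section{Integral invariance}\label{sec:invariance}

Non-isomorphic $G$-sets can have isomorphic permutation lattices \cite{Scott}. The associated tori are then isomorphic, an observation which Prasad applied to number fields and Jacobians \cite{Prasad}. In this section we combine it with Proposition~\ref{prop:tori}.

\begin{terminology}
A group is \textit{$p$-hypoelementary} if it has the form $P\rtimes C$, where $P$ is a $p$-group and $C$ is cyclic of order prime to $p$. It is \textit{hypoelementary} if this holds for some prime $p$. Cyclic groups are hypoelementary, and the property passes to subgroups.
\end{terminology}

\begin{theorem}\label{thm:conlon} \cite{Conlon}, \cite[\S81]{CR}
Two finite $G$-sets have isomorphic permutation modules over $\Z_p$ if and only if their marks agree at all $p$-hypoelementary subgroups.
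\end{theorem}

\begin{notation}
Let $I(G)\subseteq\Omega(G)$ be the ideal consisting of the differences $[X]-[X']$ with $\Z[X]\cong\Z[X']$.
\end{notation}

\begin{lemma}\label{lem:square}
If the marks of $x\in\Omega(G)$ vanish at all hypoelementary subgroups, then $x^2\in I(G)$.
\end{lemma}
\begin{proof}
Write $x=[X]-[X']$, and put $M=\Z[X]$ and $M'=\Z[X']$. By Theorem~\ref{thm:conlon}, these lattices are isomorphic over every $\Z_p$. By the Chinese remainder theorem, there are therefore $G$-maps $f,g\colon M\to M'$ whose determinants $a,b$ are nonzero and coprime.

Regard $f$ and $g$ as two-term complexes. The adjugates of $f$ and $g$ are equivariant null-homotopies of multiplication by $a$ and by $b$, respectively. On the tensor product both multiplications are null-homotopic, so the tensor product is contractible. It is thus a split exact sequence of $G$-modules
\[
0\to M\otimes M\to(M'\otimes M)\oplus(M\otimes M')\to M'\otimes M'\to0.\qedhere
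\]
\end{proof}

\begin{proposition}\label{prop:vanishing}
If $H\le G$ is not hypoelementary, then $\eps_H=0$ in $R(G)_\Q$.
\end{proposition}
\begin{proof}
Since $\eps_H$ is induced from $H$, we may assume that $H=G$. Apply Lemma~\ref{lem:square} to a nonzero multiple of $\eps_G$ lying in $\Omega(G)$. We obtain $G$-sets $X$ and $X'$ with $\Z[X]\cong\Z[X']$, and with different numbers of fixed points. A product of polynomials $z^a-1$ determines the multiset of exponents $a$. Hence the polynomial
\[
f(z)=\prod_{O\in X/G}\bigl(z^{|O|}-1\bigr)-\prod_{O\in X'/G}\bigl(z^{|O|}-1\bigr)
\]
is nonzero.

Let $\ell$ be a prime not dividing $|G|$, and put $J=G\times\Z/\ell$. The $J$-sets $X\times\Z/\ell$ and $X'\times\Z/\ell$ define isomorphic tori. Equate the classes of these tori and multiply by $\eps_J$. By Proposition~\ref{prop:tori},
\[
f(\LL^\ell)\,\eps_J=0\quad\text{in }R(J)_\Q.
\]
Every subgroup of $J$ is a product, so $\eps_J$ is the inflation of $\eps_G$ times $1-\frac1\ell[J/G]$. Its pushforward to $BG$ is $(1-\frac1\ell)\eps_G$, by Example~\ref{ex:cyclic}. We conclude that $f(\LL^\ell)\eps_G=0$ for every such $\ell$.

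Let $d\in\Q[z]$ be the greatest common divisor of the polynomials $f(z^\ell)$, so that $d(\LL)\eps_G=0$. If $\zeta$ is a root of $d$, then $\zeta^\ell$ is a root of $f$ for infinitely many $\ell$. Thus $\zeta$ is zero or a root of unity. By Theorem~\ref{thm:ekedahl}, $d(\LL)$ is a unit.
\end{proof}

\begin{theorem}\label{thm:invariance} \textit{(Integral invariance)}
The ideal $I(G)$ maps to zero in $R(G)$.
\end{theorem}
\begin{proof}
Let $\bar I$ be its image, a finitely generated abelian group. By Theorem~\ref{thm:conlon} and Proposition~\ref{prop:vanishing}, $\bar I$ is killed by some positive integer $N$.

Comparing marks gives
\[
\tau_X=z^{|X|}\Bigl(\sum_{j\ge0}[\Sym^jX]\,z^{-j}\Bigr)^{-1}.
\]
Suppose that $\Z[X]\cong\Z[X']$. Since $\Z[\Sym^jX]=\Sym^j\Z[X]$, all coefficients of $\tau_X-\tau_{X'}$ lie in $I(G)$. This polynomial has degree at most $|X|-1$, its coefficient in that degree is $[X']-[X]$, and it vanishes at $z=\LL$. Therefore
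\[
\bar I\subseteq\sum_{i\ge1}\LL^{-i}\bar I.
\]
By Nakayama's lemma, applied to the module $\Z[\LL^{-1}]\bar I$, there is a monic polynomial $h\in\Z[z]$ with $h(\LL)\bar I=0$.

The ring $\Z[z]/(N,h)$ is finite, so some $z^a(z^b-1)$ with $b\ge1$ vanishes in it. Then $\bar I$ is killed by the unit $\LL^a(\LL^b-1)$.
\end{proof}

\section{Groups with abelian Sylow subgroups}\label{sec:abelian}

Proposition~\ref{prop:vanishing} reduces rational computations to hypoelementary subgroups. In this section we compute the classes of those whose normal $p$-subgroup is abelian.

\subsection{Abelian-by-cyclic groups}

As in Swan's work on Noether's problem over $\Q$ \cite{Swan}, the class we want is governed by an ideal class. We show that this ideal class contributes only torsion.

\begin{proposition}\label{prop:metabelian}
Let a cyclic group $C$ act on an abelian group $V$ of order prime to $|C|$. Let $u(V)\in R(C)$ be the class of $B(V\rtimes C)\to BC$. Then $u(V)=1$ in $R(C)_\Q$. If $\Pic\Z[C]=0$, then $u(V)=1$ in $R(C)$.
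\end{proposition}
\begin{proof}
Put $\Lambda=\Z[C]$. The ring $\Lambda[1/|C|]$ is a product of Dedekind domains. Hence the character group of $V$ is a direct sum of modules $\Lambda/\fa$, where $\fa$ is a power of an invertible maximal ideal prime to $|C|$. Since $u$ takes direct sums to products, we may assume that there is one summand.

We then have an exact sequence $1\to V\to T_\Lambda\to T_\fa\to1$. It exhibits $[T_\fa/C]$ as a torsor over $B(V\rtimes C)$ under $[T_\Lambda/C]$. By Proposition~\ref{prop:tori},
\[
u(V)=v(\fa),\qquad\text{where }v(\fa):=t(\fa)/t(\Lambda).
\]
Invertible modules over the one-dimensional Noetherian ring $\Lambda$ satisfy $\fa\oplus\fb\cong\Lambda\oplus(\fa\otimes\fb)$. So $v$ is a homomorphism from the finite group $\Pic\Lambda$ to $R(C)^\times$. This proves the last assertion.

From now on we use rational coefficients, and argue by induction on $|C|$. It suffices to show that $v(\fm)=1$ for every maximal ideal $\fm$ prime to $|C|$. We first claim that
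\begin{equation}\label{eqn:orthogonal}
(v(\fm)-1)(v(\fm')-1)=0
\end{equation}
for any two such ideals with distinct residue characteristics $p$ and $p'$.

Let $P$ and $P'$ be the simple modules dual to $\Lambda/\fm$ and $\Lambda/\fm'$. If $C$ acts trivially on one of them, the corresponding factor is zero by Example~\ref{ex:cyclic}. Otherwise, the commutator subgroup of $G=(P\times P')\rtimes C$ is $P\times P'$, so $G$ is not hypoelementary. Consider
\[
x=\bigl(1-[G/PC]\bigr)\bigl(1-[G/P'C]\bigr)\operatorname{Inf}_C^G\eps^C_C\in\Omega(G)_\Q .
\]
Its mark at $H$ is zero unless $H$ surjects onto $C$. In that case $H\cap P$ is a submodule of $P$. If $H\cap P=0$, then $|H|$ is prime to $p$, so $H$ has a fixed point on the affine space $G/P'C\cong P$. This point is unique because $P^C=0$, and the second factor of $x$ therefore has mark zero. The same reasoning applies to $P'$. Hence $x=\eps_G$, which vanishes in $R(G)_\Q$ by Proposition~\ref{prop:vanishing}.

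We have $[G/PC][G/P'C]=[G/C]$. Pushing $x$ forward to $BC$ thus gives
\[
\bigl(u(P)u(P')-u(P)-u(P')+1\bigr)\eps_C^C=0.
\]
On the other hand, $1-\eps_C^C$ is a combination of orbits $[C/D]$ with $D\neq C$. It annihilates $u(P)-1$, by the inductive hypothesis and the projection formula. This proves \eqref{eqn:orthogonal}.

Now choose an element of $\fm^{-1}$ which generates it locally at all primes above $p|C|$. Multiplication by this element identifies $\fm$ with an ideal of index prime to $p|C|$. That ideal is a product of maximal ideals $\fm'_i$ prime to $p|C|$. Hence $v(\fm)-1$ lies in the ideal generated by the elements $v(\fm_i')-1$, and \eqref{eqn:orthogonal} gives $(v(\fm)-1)^2=0$. Writing $h=|\Pic\Lambda|$, we obtain
\[
1=v(\fm)^h=1+h\,(v(\fm)-1).\qedhere
\]
\end{proof}

\subsection{An induction principle}

\begin{terminology}
A homomorphism $\chi\colon G\to Q$ is \textit{balanced} if $\langle\chi\rangle=[Q/\chi(G)]$ in $R(Q)_\Q$. For a surjection, this says that $\langle\chi\rangle=1$ rationally.
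\end{terminology}

\begin{example}\label{ex:balanced}
Let $V\rtimes C$ be as in Proposition~\ref{prop:metabelian}. Every homomorphism defined on $V\rtimes C$ and trivial on $V$ is balanced, by that proposition and Example~\ref{ex:cyclic}.
\end{example}

\begin{lemma}\label{lem:defect}
Let $\chi\colon G\to Q$ be a homomorphism to a cyclic group. Define a linear map $\delta\colon\Omega(G)_\Q\to R(Q)_\Q$ by
\[
\delta([G/K])=\langle\chi|_K\rangle-[Q/\chi(K)].
\]
Let $x\in\Omega(G)$. Suppose that $\chi|_K$ is balanced whenever $K$ is contained in a hypoelementary subgroup $H$ with $\varphi_H(x)\neq0$. Then $\delta(x)=0$.
\end{lemma}
\begin{proof}
It suffices to show that $\delta(\eps_H)=0$ whenever $\varphi_H(x)\ne0$. For hypoelementary $H$ this follows from the hypothesis, since $\eps_H$ is a combination of orbits $[G/K]$ with $K\le H$.

For any other $H$, write $\delta(\eps_H)=\chi_!(\eps_H)-Q\times_G\eps_H$. The first term vanishes by Proposition~\ref{prop:vanishing}. Since $H$ is not cyclic, the virtual permutation representation of $\eps_H$ is zero, and hence so is that of $Q\times_G\eps_H$. As $Q$ is cyclic, all marks of $Q\times_G\eps_H$ then vanish.
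\end{proof}

\begin{theorem}\label{thm:Sylow}
If all Sylow subgroups of $G$ are abelian, then $\{BG\}=1$ in $R_\Q$.
\end{theorem}
\begin{proof}
Every hypoelementary subgroup of $G$ is covered by Example~\ref{ex:balanced}. Apply Lemma~\ref{lem:defect} with $Q=1$ and $x=1$.
\end{proof}

\section{The alternating groups}\label{sec:An}

Every $p$-group embeds in an alternating group, so the choice $x=1$ in Lemma~\ref{lem:defect} is no longer available. In this section we use the Euler characteristic of the partition lattice instead.

\subsection{The partition lattice}

For $n\ge2$, let $\Pi_n$ be the lattice of partitions of $\{1,\dots,n\}$. We denote the partition into singletons by $\hat0$, and the partition with one block by $\hat1$.

\begin{definition}
Let
\[
\lambda_n=\sum_c(-1)^{|c|}[S_n/K_c]\in\Omega(S_n).
\]
Here $c$ runs over representatives for the orbits of chains in $\Pi_n\setminus\{\hat0,\hat1\}$, including the empty chain. We write $|c|$ for the number of partitions in $c$, and $K_c$ for its stabilizer.
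\end{definition}

The empty chain contributes $1$. By Hall's theorem \cite[\S3.8]{Stanley}, we have $\varphi_H(\lambda_n)=-\mu(\hat0,\hat1)$, where $\mu$ is the M\"obius function of the lattice $\Pi_n^H$ of $H$-invariant partitions. The next lemma is a variant of a fixed point theorem of Arone, Dwyer and Lesh \cite{ADL}.

\begin{lemma}\label{lem:support}
Let $H\le S_n$ be hypoelementary, with $\varphi_H(\lambda_n)\neq0$. Then every subgroup $K\le H$ can be written as $V\rtimes C$, with $V$ abelian and $C$ cyclic of coprime orders, in such a way that either $|V|$ is odd or $K\le A_n$.
\end{lemma}
\begin{proof}
By the Schur--Zassenhaus theorem, the conclusion passes to subgroups. It is therefore enough to treat $H=P\rtimes C$ itself, where $P$ is a $p$-group.

Let $N\le P$ be a nontrivial normal subgroup of $H$. Its orbits form a partition $\pi\neq\hat0$ in $\Pi_n^H$. Weisner's theorem \cite[\S3.9]{Stanley} says that
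\[
\sum_{\sigma\vee\pi=\hat1}\mu(\hat0,\sigma)=0.
\]
Since $\mu(\hat0,\hat1)\ne0$, some invariant partition $\sigma\neq\hat1$ satisfies $\sigma\vee\pi=\hat1$. This means that $N$ is transitive on the blocks of $\sigma$. If $P_0\le P$ is the stabilizer of one block, then
\begin{equation}\label{eqn:supplement}
P_0\neq P\qquad\text{and}\qquad NP_0=P.
\end{equation}

The Frattini subgroup of $P$ cannot satisfy \eqref{eqn:supplement}. It is therefore trivial, and $P$ is elementary abelian. Next let $N$ be generated by the stabilizers in $P$ of the points $1,\dots,n$. If $N\neq1$, choose $\sigma$ as above. All its blocks have stabilizer $P_0$, because $P$ is abelian. Thus $N\le P_0$, contradicting \eqref{eqn:supplement}. Hence $P$ acts freely.

If $|P|$ is odd, take $V=P$. If $|P|=2$, then $H$ is cyclic, and we take $V=1$. In the remaining case $p=2$ and $4$ divides $n$. Each nontrivial element of $P$ is then a product of $n/2$ transpositions, and $C$ has odd order. So $H\le A_n$, and we take $V=P$.
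\end{proof}

\begin{lemma}\label{lem:twist}
If $K$ is as in Lemma~\ref{lem:support}, then the restrictions of $\chi_0$ and $\chi_1$ to $\Gamma\wr K=\Gamma^n\rtimes K$ have the same class in $R(\Gamma)$.
\end{lemma}
\begin{proof}
If $K\le A_n$, the two restrictions are equal. Otherwise $|V|$ is odd, and a generator $g$ of $C$ is an odd permutation.

Let $\tilde C=\langle\tilde g\rangle$ be cyclic of order $2|C|$, mapping onto $C$ by $\tilde g\mapsto g$. Put $W=\Gamma^n\rtimes(V\rtimes\tilde C)$. The surjection $W\to\Gamma\wr K$ is a base change of $\tilde C\to C$. By Example~\ref{ex:cyclic} and Notation~\ref{nota:bracket}, it suffices to compare the two characters on $W$.

Let $\gamma\in\Gamma^n$ be $-1$ on a single $V$-orbit and $1$ elsewhere. It is fixed by $V$, and the product of its entries is $-1$. Put
\[
c(\tilde g^{\,j})=\gamma\cdot(g\gamma)\cdots(g^{j-1}\gamma).
\]
For $j=2|C|$ the right side is a square, and so is trivial. Thus $c$ is a well-defined cocycle of $\tilde C$ with values in $(\Gamma^n)^V$. Inflate it to $V\rtimes\tilde C$. The product of the entries of $c(k)$ is then $\sgn(k)$, so the automorphism $(\beta,k)\mapsto(\beta c(k),k)$ of $W$ exchanges $\chi_0$ and $\chi_1$.
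\end{proof}

\subsection{The class of $BA_n$}

The stabilizers of chains are iterated wreath products. To handle them, we carry a second statement through the induction.

\begin{notation}
Let $(*_m)$ be the assertion that both $\sgn\colon S_m\to\Gamma$ and $\chi_1\colon\Gamma\wr S_m\to\Gamma$ are balanced. Let $\mathcal{T}_m$ be the smallest class of permutation groups which contains $S_1$ and is closed under direct products and under $K\mapsto K\wr S_j$ for $j\le m$.
\end{notation}

\begin{lemma}\label{lem:trees}
Assume $(*_j)$ for all $j\le m$, and let $K\in\mathcal{T}_m$. Then $\sgn$ is balanced on $K$, and both $\chi_0$ and $\chi_1$ are balanced on $\Gamma\wr K$.
\end{lemma}
\begin{proof}
We check two closure properties. First, let $\chi\colon K\to\Gamma$ and $\chi'\colon K'\to\Gamma$ be balanced. The class of the character $\chi\chi'$ of $K\times K'$ depends bilinearly on $\langle\chi\rangle$ and $\langle\chi'\rangle$, so we may replace both groups by their images. Then $\chi\chi'$ is a projection onto its image, with kernel a direct factor of order at most two. Hence it is balanced.

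Second, let $\chi\colon K\to\Gamma$ be balanced, and let $j\le m$. We claim that the composite
\[
K\wr S_j\longrightarrow\Gamma\wr S_j\xrightarrow{\ \chi_s\ }\Gamma
\]
is balanced for either value of $s$. By Proposition~\ref{prop:powers}, we may replace $K$ by $\chi(K)$. If $\chi(K)=\Gamma$, the claim is Proposition~\ref{prop:chi0} or $(*_j)$. If $\chi(K)=1$, it is Theorem~\ref{thm:ekedahl} or $(*_j)$.

Suppose that $K$ acts on $b$ points. The sign character of $K\wr S_j$ is the composite above, with $\chi=\sgn$ and $s=b$. Similarly, the character $\chi_r$ of $\Gamma\wr(K\wr S_j)=(\Gamma\wr K)\wr S_j$ is the composite formed from $\chi=\chi_r$ and $s=rb$. The lemma follows by induction on the construction of $K$.
\end{proof}

\begin{theorem}\label{thm:An}
The assertion $(*_n)$ holds for every $n$. In particular $\{BA_n\}=1$ in $R_\Q$, and $e_i(A_n)=0$ for all $i\ne0$.
\end{theorem}
\begin{proof}
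The case $n=1$ is trivial. Let $n\ge2$, and assume $(*_j)$ for $j<n$.

If $c$ is a nonempty chain in $\Pi_n\setminus\{\hat0,\hat1\}$, then $K_c\in\mathcal{T}_{n-1}$. To see this, sort the blocks of the coarsest partition in $c$ by the isomorphism type of the finer partitions induced on them. This writes $K_c=\prod_iK_i\wr S_{m_i}$, where each $K_i$ is the stabilizer of a shorter chain on one block. There are fewer than $n$ blocks, and each has fewer than $n$ elements. Iterating proves the assertion, so Lemma~\ref{lem:trees} applies to every such $K_c$.

Apply Lemma~\ref{lem:defect} to $\chi=\sgn$ and $x=\lambda_n$. Its hypothesis holds by Lemma~\ref{lem:support} and Example~\ref{ex:balanced}, since the sign is trivial on $V$ in both cases of that lemma. Thus $\delta(\lambda_n)=0$. Every nonempty chain contributes zero to $\delta(\lambda_n)$, by Lemma~\ref{lem:trees}. The empty chain therefore contributes zero as well, and $\sgn\colon S_n\to\Gamma$ is balanced.

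Next define linear maps $D_s\colon\Omega(S_n)_\Q\to R(\Gamma)_\Q$ by
\[
D_s([S_n/K])=\langle\chi_s|_{\Gamma\wr K}\rangle.
\]
Each factors through $R(S_n)_\Q$, as pullback to $B(\Gamma\wr S_n)$ followed by pushforward along $\chi_s$. By Proposition~\ref{prop:vanishing}, both maps kill $\eps_H$ when $H$ is not hypoelementary. By Lemma~\ref{lem:twist}, they agree on all the other idempotents occurring in $\lambda_n$. Hence $D_0(\lambda_n)=D_1(\lambda_n)$.

For a nonempty chain $c$, both maps send $[S_n/K_c]$ to $1$, by Lemma~\ref{lem:trees}. It follows that $D_1(1)=D_0(1)$, and this equals $1$ by Proposition~\ref{prop:chi0}. We have proved $(*_n)$.

Pulling back $\langle\sgn\rangle=1$ along $\operatorname{Spec}\C\to B\Gamma$ gives $\{BA_n\}=1$ in $R_\Q$. The maps $\mathcal{H}^k$ take values in a free abelian group, with basis the classes of $\Z$ and of the nontrivial cyclic groups of prime power order. They therefore kill the torsion element $\{BA_n\}-1$.
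\end{proof}

\begin{corollary}\label{cor:disc}
For $n\ge2$, the hypersurface $y^2=\disc(f)$ in $\A^{n+1}$ has class $\LL^n$ in $R_\Q$.
\end{corollary}
\begin{proof}
Let $F\subseteq\A^n$ be the locus where the coordinates are distinct. A partition $\pi$ determines the linear subspace of points whose coordinates are constant on its blocks. This subspace is the union of the open strata belonging to the partitions $\sigma\ge\pi$. Solving recursively for the open strata gives
\[
\{[F/S_n]\}=\sum_c(-1)^{|c|}\,\LL^{b(c)}\,[S_n/K_c]\quad\text{in }R(S_n).
\]
Here $c$ runs over the orbits of chains in $\Pi_n\setminus\{\hat0\}$, and $b(c)$ is the number of blocks in the coarsest member of $c$, with $b(\emptyset)=n$.

Each $K_c$ belongs to $\mathcal{T}_n$ and contains a transposition. By Lemma~\ref{lem:trees}, the pushforward of this class to $R(\Gamma)_\Q$ is a polynomial in $\LL$. Pushing forward to a point shows that this polynomial is $\{F/S_n\}=\LL^n-\LL^{n-1}$, the class of the squarefree monic polynomials. Pulling back to a point shows that it is also $\{F/A_n\}$. Finally, $F/A_n$ is the part of the hypersurface where $y\neq0$, and the part where $y=0$ has class $\LL^{n-1}$.
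\end{proof}

\subsection{Exact equality in small degrees}

\begin{remark}
Rational coefficients entered the argument through the denominators of the idempotents $\eps_H$ and through the groups $\Pic\Z[C]$. For $n\le7$ both can be avoided.
\end{remark}

\begin{proposition}\label{prop:simple}
Let $G$ be a nonabelian simple group. If $\{BK\}=1$ in $R$ for every proper subgroup $K$, then $\{BG\}=1$ in $R$.
\end{proposition}
\begin{proof}
Since $G$ is perfect, the idempotent $\eps_G$ lies in $\Omega(G)$ by a theorem of Dress \cite{Dress}. By Lemma~\ref{lem:square} we have $\eps_G=\eps_G^2\in I(G)$, so it vanishes in $R(G)$ by Theorem~\ref{thm:invariance}.

Write $1-\eps_G=\sum_Ka_K[G/K]$ with $a_K\in\Z$. Only proper subgroups occur, since the mark at $G$ is zero. The permutation character of $1-\eps_G$ is the trivial character, so $\sum_Ka_K=1$. Pushing forward to a point gives $\{BG\}=\sum_Ka_K\{BK\}=1$.
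\end{proof}

\begin{theorem}\label{thm:small}
Every subgroup $K\le A_7$ satisfies $\{BK\}=1$ in $R$.
\end{theorem}
\begin{proof}
We use the lists of maximal subgroups in \cite{Atlas}. The non-solvable subgroups of $A_7$ are isomorphic to $S_5$, or to one of the simple groups $A_5$, $\mathrm{PSL}_2(\mathbb{F}_7)$, $A_6$ and $A_7$. By Theorem~\ref{thm:ekedahl} and Proposition~\ref{prop:simple}, it suffices to treat solvable $K$. Such a group embeds in one of
\[
(\Z/3)^2\rtimes\Z/4,\qquad\Z/5\rtimes\Z/4,\qquad\Z/7\rtimes\Z/3,\qquad\Z/3\rtimes S_4,
\]
where $S_4$ acts on $\Z/3$ through the sign.

We have $\Pic\Z[C]=0$ for cyclic $C$ of order at most four \cite[\S50]{CR}. So Proposition~\ref{prop:metabelian} covers all subgroups of the first three groups. It also covers all subgroups of $S_4$ other than $S_4$ and $S_2\wr S_2$. These two have class $1$ by Theorem~\ref{thm:ekedahl} and Proposition~\ref{prop:powers}.

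A subgroup of the last group either embeds in $S_4$ or equals $\Z/3\rtimes K'$ for some $K'\le S_4$. In the second case, its projection to $K'$ is a base change of $S_3\to\Z/2$. That surjection has class $1$ by Proposition~\ref{prop:metabelian}, so $\{BK\}=\{BK'\}=1$.
\end{proof}

\end{document}
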